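\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fN}{\mathfrak{N}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\Large\bf Solving the factorized Schwinger-Dyson equations by class functions on a quotient of the matrix-model group of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Schwinger-Dyson operators of certain large-$N$ multi-matrix models are right-invariant vector fields on a group $\bf G$, the exponential of the free Lie algebra. We solve the factorized Schwinger-Dyson equations of such models in terms of the quotient $\Gamma$ of $\bf G$ by the closed normal subgroup that these vector fields generate. For a generic action of this type, of any even degree $d\ge4$ in $\La\ge4$ matrices, the formal solutions are in bijection with the normalized class functions on $\Gamma$. Arbitrary terms of lower degree may be added to the action at the price of $\La$ linear conditions. The number of undetermined correlations of each rank is obtained in closed form. The main step is to show that such an action has no polynomial symmetries other than translations, gauge transformations and transformations that vanish on shell. We also find all formal solutions of the Yang-Mills matrix model in every dimension, and of the Chern-Simons three-matrix model.
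\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

In the multi-color limit, Wilson loop expectation values are functions on a group of loops and obey a closed set of equations. Multi-matrix models offer a setting in which this structure can be examined without ultraviolet divergences. Krishnaswami \cite{K08} showed that their correlations define a function on a group $\bf G$, the exponential of the free Lie algebra. He found that for a class of actions, which includes the Gaussian, Chern-Simons and Yang-Mills ones, the operators in the factorized Schwinger-Dyson equations (fSDE) are right-invariant vector fields on $\bf G$. The class was exhibited through degree six and conjectured to continue. The equations themselves were left unsolved. Does the group help to solve them? Do they have solutions at all, and how many?

In this paper we answer these questions for formal solutions. Once the correlations of rank less than $n$ are known, the fSDE are inhomogeneous linear equations for those of rank $n$. The solutions of their homogeneous part are class functions on a quotient $\Gamma$ of $\bf G$. The difficulty is that the left-hand sides are highly dependent. Each dependence is a potential constraint on the correlations of lower rank, and such constraints could keep appearing at arbitrarily high rank. For some actions in the class they exclude every solution. We prove that for generic actions of even degree in at least four matrices, and for the Yang-Mills and Chern-Simons models, there are no constraints beyond an explicit list of linear ones. Every normalized class function on $\Gamma$ that obeys them lifts to exactly one solution. The precise statement is Theorem \ref{t-main}.

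That the fSDE are underdetermined was observed at low ranks in \cite{K06,AK}. The number of undetermined correlations has since become important in the matrix bootstrap. Lin \cite{Lin} estimated it by comparing numbers of equations and unknowns, and Kazakov and Zheng \cite{KZ} observed that it generally grows with the cutoff. Li and Su \cite{LS} tabulate equations and unknowns for the Yang-Mills model through rank twelve. The lack of general results is noted in \cite{KPPS}, and in \cite{Kul} dependences are handled by elimination up to a cutoff. Murali and Vieira \cite{MV} found infinite families of symmetries of the two-matrix Yang-Mills and Chern-Simons models, extending low-degree examples in \cite{AK}. We show that these families are complete.

Our methods have several sources. We use Ginzburg's differential graded algebra \cite{Gin}; for its general context, the relation of large-$N$ integrals to cyclic homology, see \cite{GGHZ}. The derivations and cyclic homology of the Yang-Mills algebra \cite{CDV} were found by Movshev \cite{Mov} and by Herscovich and Solotar \cite{HS}. We quote their result for that model, and borrow their filtration by the commutator ideal. The central step of sec.~\ref{s-regular} is modelled on the soft-limit and additivity arguments of Weinberg \cite{Wei} and Coleman and Mandula \cite{CM}. To our knowledge, the determination of the symmetries of generic actions (Theorem \ref{t-rigid}) and the description of the solutions (Theorem \ref{t-main}) are new.

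Let $\cT$ be the free associative algebra on $A_1,\dots,A_\La$ over $\C$, and let $\tr$ denote the projection to cyclic words, $\cT\to\cT/[\cT,\cT]$. Repeated indices are summed and capitals denote multi-indices. An action $S$ is a linear combination of non-empty cyclic words. Its cyclic derivatives $R^i\in\cT$ are defined by $\delta S=\tr R^i\delta A_i$. A system of correlations is a linear functional $G$ on $\cT$ with $G(UV)=G(VU)$ and $G(1)=1$. The rank of $G_I=G(A_I)$ is the length of $I$. With $\nabla^iA_I=\sum_{I=JiK}A_J\otimes A_K$, the fSDE are
\begin{equation}\label{e-fsde}
E_G(v)\equiv G(R^iv_i)-(G\otimes G)(\nabla^iv_i)=0\qquad\text{for all }v=(v_i)\in\cT^\La .
\end{equation}
In terms of the series $G(\xi)=G_I\xi^I$, they read $\cS^iG=G\xi^iG$, where the Schwinger-Dyson (SD) operators act by $(\cS^iF)(U)=F(R^iU)$. As in \cite{K08}, solutions are formal. We impose neither positivity nor convergence.

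\section{Lie actions and the quotient group $\Gamma$}\label{s-group}

Let $\fL\subset\cT$ be the free Lie algebra. The group $\bf G$ consists of the series $\chi=\chi^IA_I=e^X$, with $X$ in the completion of $\fL$. A functional $F$ on $\cT$ is regarded, rank by rank, as the function $\chi\mapsto F_I\chi^I$. The point-wise product of functions is the shuffle product, and a vector field is a derivation of it.

\subsection{Actions whose SD operators are vector fields}

The following is essentially the description of cyclic Lie words due to Drinfeld and Kontsevich \cite{Dr,Ko}. We record it because it identifies the class of actions sought in \cite{K08}.

\begin{proposition}\label{p-lie}
The following are equivalent: {\rm(i)} all $\cS^i$ are vector fields on $\bf G$; {\rm(ii)} all $R^i$ lie in $\fL$; {\rm(iii)} $S$ is a sum of terms $\tr XY$ with $X,Y\in\fL$. In this case the $\cS^i$ are right-invariant.
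\end{proposition}

\begin{proof}
If $\cS^i$ is a derivation, then $R^i$ is orthogonal to the empty word and to all shuffles of non-empty words. By Ree's theorem \cite{Reu}, it lies in $\fL$. Conversely, if $R^i\in\fL$ then $\cS^iF(\chi)=\frac{d}{dt}F(e^{tR^i}\chi)|_{t=0}$, which is a right-invariant vector field. Euler's identity $nS=\tr A_iR^i$, for $S$ of degree $n$, shows that (ii) implies (iii). Finally, the identity $\tr X[Y,Z]=\tr[X,Y]Z$ lets us move any chosen letter of $\tr XY$ out of all brackets, leaving a Lie element beside it. So (iii) implies (ii).
\end{proof}

We call these \emph{Lie actions}. For $S=C^{i_1\cdots i_n}\tr A_{i_1}[A_{i_2},[\cdots,A_{i_n}]]$ the last step gives
\[
R^a=C^{i_1\cdots i_n}\sum_{s=1}^n\delta^a_{i_s}[Y_s,X_s],\qquad
X_s=[[A_{i_1},A_{i_2}],\cdots,A_{i_{s-1}}],\quad Y_s=[A_{i_{s+1}},[\cdots,A_{i_n}]],
\]
where the bracket means $Y_1$ for $s=1$ and $X_n$ for $s=n$. So the qualitative conjecture of \cite{K08} is true, but the closed formula proposed there must be replaced by this one.\footnote{If $C^{1122}$ is the only non-zero component, then $S=0$, whereas the formula of \cite{K08} gives a non-zero $\cS^1$. Also, contrary to a remark there, $B^{ijkl}\tr[A_i,A_j][A_k,A_l]$ is a Lie action for every $B$.}

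\subsection{Class functions and solutions}

From now on $\La\ge2$ and $S=S_d+(\text{terms of lower degree})$, where $S_d$ is a homogeneous Lie action of degree $d\ge3$. Write $r^i$ for the cyclic derivatives of $S_d$, and put
\[
\mathfrak g=\fL/(r^1,\dots,r^\La),\qquad \cA=\cT/(r^1,\dots,r^\La)=U\mathfrak g .
\]
Let $\Gamma$ be the exponential of the completion of $\mathfrak g$. It is the quotient of $\bf G$ by the closed normal subgroup generated by the $e^{tr^i}$.

Elements of $\bf G$ span every truncation of $\cT$, so cyclic functionals are the same as class functions on $\bf G$. Such a function descends to $\Gamma$ exactly when $F(r^iU)=0$ for all $i$ and $U$. Let $K_n$ be the space of class functions of rank $n$ on $\Gamma$. It is dual to the degree $n$ part of $\cA/[\cA,\cA]$. Let $\pi$ be the orthogonal projection of cyclic tensors onto $K_n$ in each rank, words being orthonormal. Since $\tr r^i=0$, $\pi$ is the identity in ranks below $d$.

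\begin{theorem}\label{t-main}
In each case below, $G\mapsto F=\pi G$ is a bijection from the solutions of \eqref{e-fsde} onto the class functions on $\Gamma$ that satisfy $F(1)=1$ and the stated conditions. Each $G_I$ is a polynomial in the components of $F$ of rank at most $|I|$.

{\rm(a)} Let $\La\ge4$ and let $d\ge4$ be even. Let $S_d$ be regular in the sense of sec.~\ref{s-regular}, as is true on a dense Zariski-open set of Lie actions. The lower terms are arbitrary. The conditions are $F(R^i)=0$ for $1\le i\le\La$, and
\begin{equation}\label{e-count}
\sum_{n\ge1}t^n\dim K_n=\La t^{d-1}-t^d-\sum_{k\ge1}\frac{\varphi(k)}{k}\log\big(1-\La t^k+\La t^{k(d-1)}-t^{kd}\big),
\end{equation}
where $\varphi$ is Euler's function.

{\rm(b)} Let $S_4=\kappa\tr[A_i,A_j][A_i,A_j]$ with $\La\ge3$, $\kappa\ne0$ and arbitrary lower terms. The conditions are $F(R^i)=0$ and $F(A_iR^j-A_jR^i)=0$. Formula \eqref{e-count} holds with $\binom{\La}{2}t^4$ added on the right.

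{\rm(c)} Let $S=S_d+\frac m2\tr A_iA_i$, where $S_d$ is $\kappa\tr A_1[A_2,A_3]$ with $\La=3$, or $\kappa\tr[A_1,A_2]^2$ with $\La=2$, and $\kappa\neq0$. Then $K_n$ is the space of symmetric tensors and $\pi$ is symmetrization. There is no condition if $m=0$. If $m\ne0$, the condition is that $F$ be invariant under rotations.
\end{theorem}

The conditions in (a) and (b) involve only ranks below $d$, and they are empty if $S=S_d$. For a real action, the involution $G_I\mapsto G_{\bar I}^*$, where $\bar I$ is the reversed word, preserves solutions and commutes with $\pi$. So $G$ obeys the reality condition $G_I^*=G_{\bar I}$ if and only if $F$ does.

\section{Symmetries and the integrability of the fSDE}\label{s-integrability}

Let $v$ be homogeneous of degree $k$. We say that $v$ and the equation $E_G(v)=0$ have rank $n=k+d-1$. The only term of $E_G(v)$ that contains correlations of rank $n$ is $G(r^iv_i)$, and no higher rank occurs. We call $v$ a \emph{symmetry} if $\tr r^iv_i=0$. Its equation is then a constraint on ranks below $n$.

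Some hypothesis on $S_d$ is needed to control these constraints. For example, $S=\tr[A_1,A_2][A_1,A_3]$ has the symmetry $v=(A_1,-A_2,-A_3)$, for which $E_G(v)=1$. This Lie action has no solution.

Every action has the gauge symmetries and the on-shell symmetries
\begin{equation}\label{e-trivial}
v_l=[U,A_l],\qquad\qquad v_l=\delta^i_l\,Ur^jV-\delta^j_l\,Vr^iU,\qquad U,V\in\cT.
\end{equation}
We call their linear combinations \emph{trivial}. Let $\Sigma_n$ be the space of symmetries of rank $n$ modulo trivial ones.

\begin{lemma}\label{l-extend}
Suppose that $G$ is given in ranks below $n$ and satisfies the fSDE of those ranks. Then $E_G(v)=0$ for every trivial $v$ of rank $n$. An extension of $G$ satisfying the fSDE of rank $n$ exists if and only if $E_G$ vanishes on $\Sigma_n$. In that case there is exactly one extension for each value of $\pi G$ in $K_n$.
\end{lemma}

\begin{proof}
We may take $U,V$ to be words. Write $\nabla^iU=U'_i\otimes U''_i$, with a sum over splittings understood. For a gauge symmetry, $\tr R^l[U,A_l]=0$. By cyclicity, the other term of $E_G(v)$ is
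\[
\sum_l\big(G(U'_l)G(A_lU''_l)-G(U'_lA_l)G(U''_l)\big)+\La\big(G(U)G(1)-G(1)G(U)\big).
\]
The sum telescopes to $G(1)G(U)-G(U)G(1)$, so the whole expression vanishes.

For an on-shell symmetry, replace $r$ by $R$ in \eqref{e-trivial}. This changes $v$ by terms of lower rank, whose equations hold. Now $\tr R^lv_l=0$, so we must show that $(G\otimes G)\nabla^i(UR^jV)$ is unchanged by the exchange $(i,U)\leftrightarrow(j,V)$. Here $i,j$ are fixed. Write $\nabla^iR^j=X\otimes Y$, again with a sum understood. Then
\begin{equation}\label{e-flip}
\nabla^jR^i=Y\otimes X,
\end{equation}
since both count the ways of writing a term of $S$ as $\tr A_jXA_iY$. The Leibniz rule gives
\[
(G\otimes G)\nabla^i(UR^jV)=G(U'_i)\,G(R^jVU''_i)+G(UX)\,G(YV)+G(R^jV'_iU)\,G(V''_i).
\]
Applying the fSDE of lower rank to the two factors that contain $R^j$ turns this into
\begin{align*}
&G(UX)G(YV)+G(U'_i)G(U''_iV''_j)G(V'_j)+G(U''_j)G(U'_jV'_i)G(V''_i)\\
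&\quad+\sum_{U=U_1A_iU_2A_jU_3}G(U_1)G(U_2V)G(U_3)+\sum_{V=V_1A_jV_2A_iV_3}G(V_1)G(V_2U)G(V_3).
\end{align*}
The exchange fixes each of the first three terms and swaps the last two. This proves the first assertion.

The equations of rank $n$ prescribe the value of $G$ on each $\tr r^iv_i$, linearly in $v$. They are consistent if and only if the prescribed value is zero whenever $v$ is a symmetry. Their solutions then form an affine space over $K_n$, which $\pi$ maps bijectively to $K_n$.
\end{proof}

The extension is found by solving linear equations with constant coefficients, so it is polynomial in the data. Theorem \ref{t-main} is thus reduced to finding $\Sigma=\bigoplus_n\Sigma_n$.

\section{Expansion around commuting matrices}\label{s-expansion}

\subsection{The Hessian}

Diagonal matrices are critical points of $S_d$. To expand around them, put
\begin{equation}\label{e-2x2}
A_j=\begin{pmatrix}p_j&a_j\\0&p'_j\end{pmatrix},\qquad q=p-p',\qquad \cO=\C[q_1,\dots,q_\La].
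\end{equation}
An element of $\fL'=[\fL,\fL]$ becomes strictly upper triangular, with entry $z^j(q)a_j$. We use the standard facts \cite{Reu} that $\fL'$ is a free Lie algebra and that this evaluation identifies $\fL'/[\fL',\fL']$ with
\[
Z=\{z\in\cO^\La:\ z^jq_j=0\}.
\]
Here $\ad A_i$ acts as $q_i$, and $Z$ is generated by the images $z^ja_j=q_ka_l-q_la_k$ of the $[A_k,A_l]$.

Let $H^{ij}(q)a_j$ be the entry of $r^i$. The matrix $H$ is the Hessian of $S_d$ in the off-diagonal directions. It has degree $d-2$ and satisfies $H(q)q=0$ and $H(-q)=H(q)^T$. Its adjugate is therefore $P(q)\,qq^T$ for a form $P$ of degree $(\La-1)(d-2)-2$. We call $S_d$ \emph{non-degenerate} if $P\ne0$. Let $W$ be the quotient of $Z$ by the submodule generated by the rows of $H$. For non-degenerate $S_d$, the relations among these rows are the multiples of $q$, so
\begin{equation}\label{e-exact}
0\to\cO\xrightarrow{\ q\ }\cO^\La\xrightarrow{\ H\ }Z\to W\to0
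\end{equation}
is exact.

\subsection{Antifields and derivations}

Ginzburg's algebra $\cD$ is freely generated by the $A_i$, odd letters $\theta^i$ of homological degree one, and a letter $c$ of homological degree two. Its differential is
\[
\delta A_i=0,\qquad\delta\theta^i=r^i,\qquad\delta c=[A_i,\theta^i].
\]
It preserves the weight, for which $A_i,\theta^i,c$ have weights $1,d-1,d$. Let $\cI\subset\cA$ be the ideal generated by commutators, so that $\cA/\cI$ is the commutative polynomial ring $\C[A]$.

\begin{lemma}\label{l-resolution}
If $S_d$ is non-degenerate, the homology of $\cD$ is $\cA$, in degree zero. Moreover,
\[
N_s\equiv\cI^s/\cI^{s+1}\cong W^{\otimes s}\otimes\C[A],
\]
with tensor products over $\C$. On $N_s$, $\ad A_i$ acts as the total momentum $q_i=q_i^{(1)}+\dots+q_i^{(s)}$.
\end{lemma}

\begin{proof}
$\cD$ is the enveloping algebra of the free graded Lie algebra on $A,\theta,c$. Let $\fN$ be the ideal of that Lie algebra generated by $\fL'$, $\theta$ and $c$. By Lazard elimination \cite{Reu}, $\fN$ is the free product of $\fL'$ with the free Lie algebra on the elements $(\ad A_1)^{k_1}\cdots(\ad A_\La)^{k_\La}x$, for $x=\theta^i,c$. So $\fN$ is free, and $\fN/[\fN,\fN]$ is the complex $\cO\to\cO^\La\to Z$ of \eqref{e-exact}.

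Filter $U\fN$ by powers of its augmentation ideal. The filtration is finite in each weight. The associated graded complex is the tensor algebra of $\fN/[\fN,\fN]$, whose homology is $\bigoplus_sW^{\otimes s}$, in degree zero. Hence $U\fN$ is a resolution of $U[\mathfrak g,\mathfrak g]$, and the graded pieces of the latter are the $W^{\otimes s}$. By the Poincar\'e-Birkhoff-Witt theorem, $\cD\cong U\fN\otimes\C[A]$ as complexes, using ordered monomials in the $A_i$. Both statements follow, since $[A_i,f(A)]\in\cI$ for such a monomial $f$.
\end{proof}

Let $h_k$ be the homology of the complex $\cD_{\rm cyc}$ of non-empty graded cyclic words in $\cD$. Then $h_0$ is the positive part of $\cA/[\cA,\cA]$. Also $h_1=\Sigma$, since the $1$-chains are the $\tr\theta^iv_i$, and the boundaries of $\tr cU$ and $\tr\theta^jV\theta^iU$ are the symmetries \eqref{e-trivial}. For a graded space $X$, we write $X(t)$ for its Hilbert series.

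\begin{lemma}\label{l-inner}
Let $S_d$ be non-degenerate. Every symmetry $v$ induces a derivation $A_i\mapsto v_i$ of $\cA$, and $v$ is trivial if and only if this derivation is inner. If $\mathcal Z$ is the center of $\cA$, then $t^d\le h_2(t)\le t^d\mathcal Z(t)$ coefficient-wise, and
\begin{equation}\label{e-euler}
h_0(t)-\Sigma(t)+h_2(t)=-\sum_{k\ge1}\frac{\varphi(k)}{k}\log\big(1-\La t^k+\La t^{k(d-1)}-t^{kd}\big).
\end{equation}
\end{lemma}

\begin{proof}
We use the usual Euler homotopy. Let $\dot\cD$ be the complex of cyclic words with exactly one letter marked by a dot. The differential of a marked letter $\dot x$ is the sum of all markings of $\delta x$. Summing over markings is a chain map $\cD_{\rm cyc}\to\dot\cD$. Erasing the dot and multiplying by the weight of the marked letter is a chain map back. Their composite is multiplication by the total weight. So $h_k$ injects into the homology of $\dot\cD$.

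Filter $\dot\cD$ by the type of the marked letter. The graded pieces are sums of copies of $\cD$. By Lemma \ref{l-resolution}, we may therefore replace the unmarked part of each word by its image in $\cA$. What remains is
\[
\cA\,\dot c\ \longrightarrow\ \bigoplus_i\cA\,\dot\theta^i\ \longrightarrow\ \bigoplus_i\cA\,\dot A_i .
\]
The first map is $U\dot c\mapsto[U,A_i]\dot\theta^i$. By \eqref{e-flip}, the second sends $v_j\dot\theta^j$ to $v(r^i)\dot A_i$, where $v(r^i)$ is the variation of $r^i$ under $\delta A_j=v_j$. Thus $1$-cycles are derivations of $\cA$, boundaries are inner derivations, and $2$-cycles are central elements. The symmetry $\tr\theta^iv_i$ goes to $v_i\dot\theta^i$, and $h_k=0$ for $k\ge3$. The cycle $\tr c$ is not a boundary, since all $3$-chains have larger weight.

Finally, \eqref{e-euler} is the Euler characteristic of $\cD_{\rm cyc}$ (cf.\ \cite{Igusa}). The letters have Euler characteristic $e(t)=\La t-\La t^{d-1}+t^d$. Averaging over rotations shows that cyclic words with $n$ letters contribute $\frac1n\sum_{k|n}\varphi(k)\,e(t^k)^{n/k}$. We then sum over $n$.
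\end{proof}

\section{Symmetries of regular actions}\label{s-regular}

In this section $\La\ge4$ and $d\ge4$ is even, so that $H$ is symmetric. Let $Q$ be the cone $P=0$. By a \emph{line} we mean a projective line, that is, a two-dimensional subspace of $\C^\La$. A line is \emph{transversal} if the restriction of $P$ to it has only simple zeros.

On the chart $q_1\ne0$, the minor $H'=(H^{\alpha\beta})_{\alpha,\beta\ge2}$ has determinant $q_1^2P$, and $W$ is its cokernel. The other charts are similar. At a point $q\in Q$ with $dP\ne0$, $H'$ has corank one. Thus $\ker H(q)=\C q\oplus\C a$, and we call $a$ a \emph{polarization}.

To define the cubic vertex, take three non-proportional such points with sum zero. Write them as $q^{(1)}=p-p'$, $q^{(2)}=p'-p''$ and $q^{(3)}=p''-p$, and put
\begin{equation}\label{e-3x3}
A_j={\rm diag}(p_j,p'_j,p''_j)+t_1a^{(1)}_jE_{12}+t_2a^{(2)}_jE_{23}+t_3a^{(3)}_jE_{31}.
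\end{equation}
Let $\cV(a^{(1)},a^{(2)},a^{(3)})$ be the coefficient of $t_1t_2t_3$ in $S_d$. It depends on $p,p',p''$ only through their differences. If $a^{(2)}$ and $a^{(3)}$ lie in the kernels of their Hessians, then
\begin{equation}\label{e-gauge}
\cV(q^{(1)},a^{(2)},a^{(3)})=0,
\end{equation}
and similarly in the other slots. This is the coefficient of $t_2t_3$ in the identity $\tr r^j[E_{12},A_j]=0$ at $t_1=0$. Hence the vanishing of $\cV$ on three polarizations does not depend on how they are chosen.

We call $S_d$ \emph{regular} if the following hold.
\begin{itemize}
\item[(R1)] $P\ne0$, and the set $P=dP=0$ has codimension at least three in $\C^\La$.
\item[(R2)] On some transversal line there are three points of $Q$ for which $\cV\ne0$ on the polarizations.
\item[(R3)] $S_d$ has no non-zero symmetry of degree one.
\end{itemize}
Appendix \ref{a-generic} shows that generic Lie actions are regular.

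\begin{theorem}\label{t-rigid}
If $S_d$ is regular, every homogeneous symmetry of positive degree is trivial, and the center of $\cA$ is $\C$.
\end{theorem}

Let $v$ be such a symmetry. We will move it into higher and higher powers of $\cI$ by subtracting gauge symmetries. First we need some properties of $W$.

\subsection{The module $W$}

By (R1), $P$ is irreducible, since two factors would vanish together in codimension at most two. By Serre's criterion, $Q$ is normal. We use this and the standard properties of depth \cite{Eis}.

The module $Z$ is a second syzygy, so it has depth at least two at the origin. The image of $H$ in \eqref{e-exact} has projective dimension one, hence depth $\La-1\ge3$. So $W$ has depth at least two. Away from the origin, $W$ is the cokernel of the square matrix $H'$, whose determinant is reduced. Together these show that $W$ is annihilated by $P$ and is torsion-free of rank one over $\cO/(P)$. We draw three consequences.

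\medskip\noindent{\bf (W1)} Let $s\ge1$. If $n\in N_s$ is annihilated by all $q_j$, then $n=0$. If $n_j\in N_s$ satisfy $q_in_j=q_jn_i$, then $n_j=q_jn$ for some $n\in N_s$.

Indeed, these say that the Koszul cohomology of $N_s$ vanishes in degrees zero and one. This is true for $W$, by its depth. Filter $N_s$ by the degree in all tensor factors but the first. The filtration is finite in each total degree, and the associated graded module is a direct sum of copies of $W$.

\medskip\noindent{\bf (W2)} For $s\ge2$, multiplication by $P(q)$ is injective on $N_s$.

Indeed, $W$ embeds in the coordinate ring of $Q$, so $W^{\otimes s}$ embeds in that of the irreducible variety $Q^s$. The function $P(q^{(1)}+\dots+q^{(s)})$ is not zero there, because $Q$ is not a linear subspace.

\medskip\noindent{\bf (W3)} When $q$ is a smooth point of $Q$ and $a$ is a polarization, \eqref{e-2x2} is a representation of $\cA$ that kills $\cI^2$. An element of $N_1$ that vanishes in all these representations is zero.

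Indeed, $w\otimes f\in N_1$ has upper right entry $w^j(q)a_jf(p')$. The fiber of $W$ at $q$ is dual to $\ker H(q)/\C q$, and $W$ is torsion-free.

\subsection{Order zero}

Let $v^0$ be the image of $v$ in $\C[A]^\La$. The derivation $\tau_l$ of $\cT$ defined by $\tau_lA_i=\delta_{il}$ annihilates commutators of generators, and hence each $r^i$. So $\tau_lv$ is again a symmetry, and $(\tau_lv)^0=\partial_lv^0$. If $v^0$ were non-zero, repeated differentiation would give a non-zero symmetry of degree one. This contradicts (R3). So $v^0=0$, that is, $v$ vanishes on diagonal matrices.

\subsection{Order one}

On the matrices \eqref{e-2x2}, $v_i$ is now strictly upper triangular. Its entry is $M_i^j(p,p')a_j$ for a polynomial matrix $M$. We have $Mq=0$, since for $a=q$ the matrices are simultaneously diagonalizable. Since $v$ is a derivation of $\cA$, $Ha=0$ implies $HMa=0$. At smooth points of $Q$, therefore,
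\[
Ma\equiv\mu(p,p')\,a\pmod{\C q}
\]
for a regular function $\mu$. By normality, $\mu$ is the restriction to $p-p'\in Q$ of a polynomial, which we also call $\mu$. We will show that $\mu(p,p')=f(p)-f(p')$ on this set, for some polynomial $f$.

\medskip\noindent{\bf Conservation at the cubic vertex.} Evaluate $\tr r^iv_i=0$ on \eqref{e-3x3}, with polarizations $a^{(s)}$, and extract the coefficient of $t_1t_2t_3$. The diagonal entries of $r^i$ and $v_i$ are divisible by $t_1t_2t_3$, so their products do not contribute. The $(1,2)$ entry of $r^i$ has no term linear in $t_1$, because $Ha^{(1)}=0$. The same holds for its $(2,3)$ and $(3,1)$ entries. What remains is
\[
\cV(Ma^{(1)},a^{(2)},a^{(3)})+\cV(a^{(1)},Ma^{(2)},a^{(3)})+\cV(a^{(1)},a^{(2)},Ma^{(3)})=0 .
\]
By \eqref{e-gauge}, wherever $\cV\ne0$ we get
\begin{equation}\label{e-triangle}
\mu(p,p')+\mu(p',p'')+\mu(p'',p)=0 .
\end{equation}

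By (R1) and Bertini's theorem, a general plane section of the projective hypersurface $Q$ is a smooth curve, of degree $\deg P\ge4$. For an irreducible plane curve, monodromy permutes the points of a transversal line by the full symmetric group \cite[Ch.~III]{ACGH}. So the variety of transversal lines with three distinct ordered points of $Q$ is irreducible. By (R2), $\cV\ne0$ on a dense subset of it. Hence \eqref{e-triangle} holds whenever $p-p'$, $p'-p''$ and $p''-p$ represent three distinct points of $Q$ on a transversal line.

\medskip\noindent{\bf The soft limit.} Consider a smooth point $u\in Q$ and a line $\ell$ tangent at $u$. Suppose that $\ell$ is not contained in $Q$ and meets it in at least two further points. This is an open condition on the irreducible variety of pairs $(u,\ell)$. It holds generically, since a smooth plane curve has finitely many flexes and bitangents.

Let $w$ be one of the further points, and approximate $\ell$ by transversal lines. Two intersection points tend to $u$ and a third tends to $w$. We obtain $u_\nu\to u$, $w_\nu\to w$ and non-zero $\epsilon_\nu\to0$ such that \eqref{e-triangle} holds for
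\[
p=p'+u_\nu,\qquad p''=p'+\epsilon_\nu w_\nu,
\]
with $p'$ arbitrary. In the limit, $\mu(p,p')+\mu(p',p')+\mu(p',p)=0$. By density this holds for all $p-p'\in Q$. Putting $p=p'$ gives $\mu(p,p)=0$, so $\mu$ is antisymmetric when $p-p'\in Q$.

We may now rewrite \eqref{e-triangle} as $\mu(p,p'')-\mu(p,p')=\mu(p',p'')-\mu(p',p')$. Divide by $\epsilon_\nu$ and take the limit. With $\partial'$ the derivative in the second argument,
\begin{equation}\label{e-soft}
w\cdot\partial'\mu(p,p')=\omega_{p'}(w),\qquad\text{where }\ \omega_{p'}\equiv\partial'\mu(p',p')\ \text{ and }\ p-p'=u .
\end{equation}
The two further points span $\ell$. So, by linearity and density, \eqref{e-soft} holds for every smooth $u$ and every $w$ tangent to $Q$ at $u$.

Thus the polynomial $1$-form $\omega$ restricts to an exact form on the smooth part of every translate of $Q$. It follows that $d\omega_{p'}\wedge dP(u)=0$ for all $p'$ and all smooth $u$. The covectors $dP(u)$ span a space of dimension at least three, since the tangents to a smooth plane section are not concurrent. A $2$-form divisible by three independent covectors is zero. So $\omega=-df$ for a polynomial $f$. By \eqref{e-soft}, $\mu(p,p')+f(p')$ is constant in $p'$ on the irreducible cone $p-Q$. Evaluating at $p'=p$ gives $\mu(p,p')=f(p)-f(p')$.

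\medskip\noindent{\bf Removal of the first order.} We may take $f$ homogeneous, and order its monomials arbitrarily. On \eqref{e-2x2}, the gauge symmetry $[f(A),A_j]$ has upper right entry $(f(p)-f(p'))a_j$ plus a multiple of $q_j$. After subtracting it from $v$, we have $Ma\in\C q$ for all polarizations. Let $n_j$ be the class of $v_j$ in $N_1$. Then $q_in_j=q_jn_i$ by (W3), and $n_j=q_jn$ by (W1). Subtracting the gauge symmetry $[A_j,n]$, with $n$ lifted to $\cT$, puts the image of $v_j$ in $\cI^2$.

\subsection{Higher orders and the center}

Suppose that $v_j\in\cI^s$ with $s\ge2$, and let $n_j$ be its class in $N_s$. The leading term of $v(r^i)=0$ is $H^{ij}(q)n_j=0$. Since $P$ annihilates $W$, $P$ times each generator of $Z$ is a combination of rows of $H$. Hence $P(q)(q_in_j-q_jn_i)=0$. By (W2) and (W1), $n_j=q_jn$, and subtracting a gauge symmetry puts $v_j$ in $\cI^{s+1}$. The ideal $\cI^s$ starts in degree $2s$ and $v$ has fixed degree, so the process ends. Thus $v$ induces an inner derivation. It is trivial by Lemma \ref{l-inner}.

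Now let $z$ be central and homogeneous of positive degree, with image $f$ in $\C[A]$. In the representations of (W3), $[z,A_j]=0$ gives $f(p)=f(p')$ for $p-p'\in Q$. Since $Q$ spans $\C^\La$, $f$ is constant and so is zero. The leading term of $z$ in any $N_s$ with $s\geq1$ is annihilated by all $q_j$. So $z=0$ by (W1). This proves Theorem \ref{t-rigid}.\qed

\subsection{Solutions of the fSDE}

By Theorem \ref{t-rigid}, $\Sigma$ is spanned by the translations $v_j=\delta^i_j$. They are independent in $\Sigma$, because trivial symmetries have degree at least two. For them, $E_G(v)=G(R^i)$. This involves only ranks below $d$, where $G=\pi G$. Induction on the rank with Lemma \ref{l-extend} gives the bijection in Theorem \ref{t-main}(a). We have $\Sigma(t)=\La t^{d-1}$ and $h_2(t)=t^d$, so \eqref{e-euler} gives \eqref{e-count}.

For $\La\ge3$ and $d\ge4$, we have $|1-\La t|>|\La t^{d-1}-t^d|$ on the circle $|t|=\frac12$. By Rouch\'e's theorem, $1-\La t+\La t^{d-1}-t^d$ has exactly one zero $1/\lambda$ inside, and it is simple and positive. It gives the dominant singularity of \eqref{e-count}, so
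\[
\dim K_n\sim\lambda^n/n,\qquad\lambda>2 .
\]
Thus the fSDE leave exponentially many correlations undetermined. We do not claim a corresponding result for generic actions of odd degree or with $\La\le3$.

\section{Yang-Mills and Chern-Simons matrix models}\label{s-ym-cs}

These actions have linear symmetries, so they are not regular. They are non-degenerate, since $H^{ij}$ is proportional to $(q\cdot q)\delta_{ij}-q_iq_j$ and to $\epsilon^{ijk}q_k$ respectively. So Lemmas \ref{l-extend} and \ref{l-inner} apply.

\medskip\noindent{\bf Yang-Mills with $\La\ge3$.} Here $\cA$ is the Yang-Mills algebra. By \cite[Theorem 1]{HS}, its center is $\C$, and its derivations modulo inner ones have a basis consisting of the translations, the rotations and the dilation. The dilation is not a symmetry. By Lemma \ref{l-inner}, $\Sigma(t)=\La t^3+\binom{\La}{2}t^4$ and $h_2(t)=t^4$. Translations and rotations have $\nabla^iv_i=0$. Their equations are $G(R^i)=0$ and $G(A_iR^j-A_jR^i)=0$, which involve ranks at most three. Lemma \ref{l-extend} and \eqref{e-euler} now give Theorem \ref{t-main}(b). The series for $h_0$ agrees with the one in \cite{HS}. What we have added is that these traces parametrize the solutions of the non-linear fSDE.

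Since $1-\La t+\La t^3-t^4=(1-t^2)(1-\La t+t^2)$, the growth rate is $\lambda=\frac12\big(\La+\sqrt{\La^2-4}\big)$. For $\La=3$ and no lower terms, the numbers of free correlations of ranks $1$ to $6$ are $3,6,11,18,27,61$. An isotropic mass term adds only the conditions $G_i=0$.

\medskip\noindent{\bf Shears.} For the two remaining models, $S_d$ is invariant under $SL_\La$. Consider
\begin{equation}\label{e-shear}
v_i=u_i\,(y\cdot A)^k,\qquad u\cdot y=0,\quad k\ge0 .
\end{equation}
These are the transformations of \cite{MV}. They satisfy $\nabla^iv_i=0$. They are symmetries, because by covariance we may take $v=(A_2^k,0,\dots)$, and $r^1$ is a commutator with $A_2$. The divergence-free polynomial vector fields of degree $k$ form an irreducible representation of $SL_\La$. So the commutative images of the shears span it. We now show that the shears span $\Sigma$.

\medskip\noindent{\bf Chern-Simons.} Here $\cA=\C[A]$ and $\Gamma=\C^3$. By Lemma \ref{l-inner}, the class of a symmetry $v$ is determined by $v^0$. A linear transformation changes $S_3$ by its trace times $S_3$, so linear symmetries are traceless. If $v^0$ had non-zero divergence, repeated application of the $\tau_l$ would give a linear symmetry with non-zero trace. So $v^0$ is divergence-free, and the shears span $\Sigma$.

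\medskip\noindent{\bf Yang-Mills with $\La=2$.} Here $\Gamma$ is the Heisenberg group. The center of $\cA$ is $\C[z]$ with $z=[A_1,A_2]$, and $[\cA,\cA]=z\cA$. So $h_0(t)=(1-t)^{-2}-1$ and $h_2(t)\le t^4/(1-t^2)$. We have $1-2t+2t^3-t^4=(1-t)^2(1-t^2)$. The identity $-\sum_k\frac{\varphi(k)}{k}\log(1-x^k)=\frac{x}{1-x}$ then makes the right side of \eqref{e-euler} equal to $\frac{2t}{1-t}+\frac{t^2}{1-t^2}$. Therefore
\[
\Sigma(t)\le\frac{t^2}{(1-t)^2}-t^2=\sum_{k\ge0}(k+2)\,t^{k+3}.
\]
The commutative images of the shears of degree $k$ span a space of dimension $k+2$, and trivial symmetries have zero commutative image. So the shears span $\Sigma$.

\medskip\noindent{\bf The solutions.} In both models $\cA/[\cA,\cA]=\C[A]$. Hence $\pi G$ is the collection of symmetrized correlations $G((y\cdot A)^n)$, which are the values of $G$ on the straight paths $e^{y\cdot A}\in\bf G$. For a shear,
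\[
E_G(v)=m\,G\big((u\cdot A)(y\cdot A)^k\big)=\frac{m}{k+1}\;u\cdot\partial_y\,G\big((y\cdot A)^{k+1}\big).
\]
If $m=0$, this vanishes identically. If $m\ne0$, it vanishes for all $u\cdot y=0$ exactly when $G((y\cdot A)^{k+1})$ is a rotation-invariant function of $y$. Lemma \ref{l-extend} completes the proof of Theorem \ref{t-main}(c). In particular, in either massive model the numbers $G(A_1^{2k})$, $k\ge1$, may be chosen freely, and they determine all other correlations.

\appendix

\section{Generic Lie actions are regular}\label{a-generic}

Fix $\La\ge4$ and an even $d\ge4$. The Lie actions of degree $d$ form a vector space. It suffices to show that each of (R1), (R2), (R3) holds on a non-empty Zariski-open subset.

\medskip\noindent{\bf (R1).} For fixed $q\ne0$, the linear map sending $S_d$ to the symmetric form $H(q)$ on $\C^\La/\C q$ is onto. By covariance it is enough to check this at $q=e_1$, where the actions $\tr A_\alpha(\ad A_1)^{d-2}A_\beta$ with $\alpha,\beta\ge2$ give all symmetric matrices. Thus $(S_d,q)\mapsto H'(q)$ is a submersion on each chart. The determinant of a symmetric matrix has non-zero differential at corank one, and the locus of corank at least two has codimension three. So the hypersurface $P=0$ in the space of pairs $(S_d,q)$ is smooth outside a set of ambient codimension three. Generic smoothness of its projection to the space of actions gives (R1).

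\medskip\noindent{\bf (R2).} Simple zeros and their polarizations vary continuously with $S_d$. So (R2) defines a constructible set that is open in the usual topology, and hence Zariski-open. We need one example.

Let $\ell$ be spanned by $e_1,e_2$. Choose binary forms $g$ of degree $d-4$ and $b_3,\dots,b_\La$ of degree $d-2$ whose product has simple zeros. Choose them so that $q_1q_2$ divides $b_3$ and $q_1-q_2$ divides $b_4$. With any ordering of the arguments $\ad A_1,\ad A_2$ in these forms, put
\[
S_d=\tr[A_1,A_2]\,g(\ad A)[A_1,A_2]+\sum_{\alpha\ge3}\tr A_\alpha\,b_\alpha(\ad A)A_\alpha+\tr[A_3,A_4](\ad A_1)^{d-3}A_3 .
\]
Take the diagonal backgrounds in $\ell$. The last term is cubic in the $A_\alpha$ with $\alpha\ge3$, so it does not contribute to $H$ on $\ell$. There $H$ is block diagonal, with entries $2b_\alpha$ for $\alpha\ge3$, and $P$ is a non-zero multiple of $g\prod_\alpha b_\alpha$. So $\ell$ is transversal.

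The points $e_1$, $e_2$, $-e_1-e_2$ of $Q$ have polarizations $e_3,e_3,e_4$. All terms of $S_d$ but the last are even in $A_4$, so they do not contribute to $\cV$. In the last term,
\[
[A_3,A_4]=t_2t_3E_{21}-t_1t_3E_{32},\qquad(\ad A_1)^{d-3}A_3=t_1E_{12}.
\]
Hence $\cV=1$.

\medskip\noindent{\bf (R3).} This says that a linear map depending linearly on $S_d$ is injective, which is an open condition. As an example take
\[
S_d=\sum_{i\ne j}(i+j)\tr A_j(\ad A_i)^{d-2}A_j ,
\]
and suppose that $\delta A_j=L_j^kA_k$ is a symmetry. No sums are implied in the equations that follow. For distinct $i,j,k$, the part of $\delta S_d$ of degree $d-2$ in $A_i$ and degree one in each of $A_j,A_k$ is a non-zero multiple of
\[
\big((i+j)L_j^k+(i+k)L_k^j\big)\tr A_j(\ad A_i)^{d-2}A_k .
\]
Since $\La\ge4$, there are two choices $i,i'$ for given $j\ne k$. The resulting two equations have determinant $(i-i')(k-j)\ne0$, so $L$ is diagonal. Then $(d-2)L_i^i+2L_j^j=0$ for all $i\ne j$, which forces $L=0$.

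\end{document}
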